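# Prices coordinate markets: a proof by counting dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Hsu, Morgenstern, Rogers, Roth and Vohra proved that, for generic matroid based valuations, no good is over-demanded by more than one unit at the minimal Walrasian prices, however buyers break ties. We give a one-page proof. Minimality forces an excess demander for each good of positive price. Any further excess demander would produce more linearly independent numbers than the prices can span over the rationals.

The argument also gives their welfare guarantee, and it applies to all gross substitutes valuations after an arbitrarily small perturbation. Separately, we show that the two dimensions behind their learning results are both $\Theta(m\log m)$. This improves one of their bounds and corrects the other.

## 1. The theorem

### The model

We use the model of [1]; theorem numbers refer to its full arXiv version. There are $m$ goods, and good $g$ has $s_g\ge1$ copies. Each of finitely many buyers $q$ has a monotone valuation $v_q:2^{[m]}\to[0,H]$ with $v_q(\emptyset)=0$. At prices $p\in\mathbb R_{\ge0}^m$, she **demands** the bundles $S$ that maximize $v_q(S)-p(S)$, where $p(S)=\sum_{g\in S}p_g$.

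A **Walrasian equilibrium** $(p,\mu)$ gives each buyer a demanded bundle $\mu_q$ so that each good $g$ goes to at most $s_g$ buyers, and to exactly $s_g$ if $p_g>0$. Its prices are **minimal** if no other equilibrium price vector is coordinatewise at most $p$.

A good $g$ is **essential** for $q$ in $S$ if $v_q(S)>v_q(S-g)$. A bundle is **non-degenerate** if all its goods are essential. As in [1], buyers choose non-degenerate bundles, since otherwise everyone could take a free good that adds no value. A good of positive price is essential in every demanded bundle containing it, since otherwise dropping it would raise utility.

A valuation is **gross substitutes** (GS) if, whenever $S$ is demanded at $p$ and $p'\ge p$, some bundle demanded at $p'$ contains $\{g\in S:p'_g=p_g\}$.

A valuation is **matroid based** if it is built in finitely many steps of the following kinds. The construction may use auxiliary elements besides the goods.

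- *Weighted matroid:* $v(S)=\max\{w(I): I\subseteq S \text{ independent}\}$, with weights $w\ge0$.
- *Merge:* $v(S)=\max\{v'(S')+v''(S''): S=S'\sqcup S''\}$.
- *Endowment:* $v(S)=v'(S\cup Y)-v'(Y)$, for a fixed set $Y$ of auxiliary elements.

Matroid based valuations are GS [2]. This standard fact, also taken as given in [1], is the only outside result used in the main proof.

> **Theorem A** ([1, Theorem 5.26]). Suppose the valuations are matroid based and their weights, taken over all buyers, matroids and elements, are linearly independent over $\mathbb Z$. Then at the minimal Walrasian prices, for each good $g$, at most $s_g+1$ buyers demand a non-degenerate bundle containing $g$.

### Previous work

The only proof of Theorem A that I know is the original one. It uses the fact that minimal demanded bundles are the bases of a matroid [3], together with an interpolation lemma, to encode demand in a "swap graph". It then proves that this graph is acyclic, derives price formulas along its paths, and rules out two incoming buyers at a node by a case analysis on pairs of paths.

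The unit-demand case also follows from work of Braverman, Chen and Kannan [4], as noted in [1]. Paes Leme and Wong [5] and Cohen-Addad, Eden, Feldman and Fiat [6] showed that GS markets with a unique optimal allocation have Walrasian prices with no ties. Those prices are in general not the minimal ones.

### What is new

Section 2 proves Theorem A in full, with no swap graph, no basis exchange and no price formulas. Sections 3 and 4 contain extensions and are not needed for that proof.

Three ingredients have precedents.

- That minimal prices force ties is [1, Lemma 3.4]. We reprove it.
- The induction in Lemma 2 is a shortened form of the one in [1, Lemma 5.18].
- That generic data allow at most $m$ ties is familiar from linear programming; see, for example, [7].

The new observation is that the ties forced by minimality already use up all the room that genericity allows.

## 2. The proof

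View $\mathbb R$ as a vector space over $\mathbb Q$. For a buyer $q$ and a good $g$, let

$$V_{q,g}=\operatorname{span}_{\mathbb Q}\{v_r(T): r\ne q\ \text{ or }\ g\notin T\}.$$

This is the span of all values that do not involve giving $g$ to $q$. Call the market **generic** if

$$v_q(S)\notin V_{q,g}\quad\text{whenever $g$ is essential for $q$ in $S$.}$$

Given an equilibrium $(p,\mu)$, call $(q,g)$ an **excess pair** if $g\notin\mu_q$ and $g$ is essential in some bundle that $q$ demands at $p$.

**Theorem 1.** *Let $(p,\mu)$ be an equilibrium with minimal prices in a generic GS market. Then each good of positive price is in exactly one excess pair, and each good of price zero is in none.*

**Proof.** Let $P=\{g:p_g>0\}$.

*Step 1. For each $g\in P$ there are a buyer $r_g$ and a bundle $B_g$ that she demands, with*

$$B_g\setminus\mu_{r_g}=\{g\}.$$

Some buyer $r$ with $g\notin\mu_r$ demands a bundle containing $g$. Otherwise we could lower $p_g$ slightly and every $\mu_q$ would still be demanded, contradicting minimality.

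Now raise the prices of all goods outside $\mu_r\cup\{g\}$. The utility of $\mu_r$ does not change, and no utility rises. So the bundles that $r$ now demands are exactly her previously demanded subsets of $\mu_r\cup\{g\}$. By GS, one of them contains $g$. Take it as $B_g$, and put $r_g=r$.

Since $p_g>0$, the good $g$ is essential in $B_g$. Hence $(r_g,g)$ is an excess pair.

*Step 2. There are no other excess pairs.*

Suppose $(q,h)$ is another, with $h$ essential in the demanded bundle $S$. A buyer's demanded bundles all have the same utility, so we may define

$$
\begin{aligned}
x&=v_q(S)-v_q(\mu_q)=p(S)-p(\mu_q),\\
x_g&=v_{r_g}(B_g)-v_{r_g}(\mu_{r_g})=p(B_g)-p(\mu_{r_g})\qquad(g\in P).
\end{aligned}
$$

These $|P|+1$ numbers lie in the span of the $|P|$ positive prices. Therefore

$$a\,x+\sum_{g\in P}a_g\,x_g=0 \tag{1}$$

for some rationals $a,a_g$, not all zero.

For any excess pair $(r,k)$, the space $V_{r,k}$ contains every buyer's value for her allocated bundle, because $k\notin\mu_r$. It also contains $v_{r_g}(B_g)$ unless $(r,k)=(r_g,g)$, because $B_g\setminus\mu_{r_g}=\{g\}$. Together with genericity, this gives:

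- $V_{q,h}$ contains every $x_g$ but not $x$. So $a=0$.
- $V_{r_g,g}$ contains every $x_{g'}$ with $g'\ne g$, but not $x_g$. So $a_g=0$.

All coefficients in (1) vanish, a contradiction. ∎

It remains to check that the hypothesis of Theorem A implies ours.

**Lemma 2.** *A market of matroid based valuations with linearly independent weights is generic.*

**Proof.** Fix $q$ and $g$. Let $W$ be the $\mathbb Q$-span of all weights except those that $q$'s matroids assign to $g$. By independence, none of the excepted weights lies in $W$.

Unwinding the definitions, each value $v(S)$ at any stage of a buyer's construction is an integer combination of her weights on $S$ and on auxiliary elements. So $v(S)\in W$ if the buyer is not $q$ or if $g\notin S$. In particular, $V_{q,g}\subseteq W$.

It therefore suffices to show, by induction along the construction of $v_q$, that $v(S)>v(S-g)$ implies $v(S)\notin W$.

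- *Weighted matroid.* An optimal independent subset of $S$ must contain $g$. So $v(S)\in w(g)+W$, and $w(g)\notin W$.
- *Merge.* Write $v(S)=v'(S')+v''(S'')$ with, say, $g\in S'$. Since $v(S-g)\ge v'(S'-g)+v''(S'')$, we have $v'(S')>v'(S'-g)$. So $v'(S')\notin W$, while $v''(S'')\in W$.
- *Endowment.* We have $v'(S\cup Y)>v'((S\cup Y)-g)$. So $v'(S\cup Y)\notin W$, while $v'(Y)\in W$. ∎

**Proof of Theorem A.** Suppose $q$ demands a non-degenerate bundle containing $g$. Then either $g\in\mu_q$ or $(q,g)$ is an excess pair. At most $s_g$ buyers are of the first kind. By Lemma 2 and Theorem 1, at most one is of the second. ∎

## 3. Three by-products

### Welfare

The following bound is [1, Theorem 5.27]. There, buyers must choose non-degenerate demanded bundles of maximum size. We do not need that restriction.

**Corollary 3.** *In the setting of Theorem 1, let each buyer $q$ choose any non-degenerate demanded bundle $S_q$. For each over-demanded good, turn away any one of its buyers. The resulting allocation is feasible, and its welfare is at least $\mathrm{OPT}-2mH$.*

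**Proof.** Feasibility follows from Theorem 1.

Suppose $q$ is not one of the buyers $r_g$, and put $x=v_q(S_q)-v_q(\mu_q)$. As before, there is a nontrivial relation (1). This time $x$ lies in every $V_{r_g,g}$, which forces every $a_g=0$. Hence $x=0$.

At most $m$ buyers are among the $r_g$, and at most $m$ are turned away. Every other buyer obtains exactly $v_q(\mu_q)$. Finally, $\mu$ is optimal, because every feasible allocation $\nu$ satisfies

$$\sum_q v_q(\nu_q)\le\sum_q\bigl(v_q(\mu_q)-p(\mu_q)\bigr)+\sum_g s_gp_g=\sum_q v_q(\mu_q).\qquad∎$$

### All gross substitutes

The authors of [1] restricted themselves to matroid based valuations for want of a notion of genericity for GS. The two classes were then conjectured to coincide, but Husić, Loho, Smith and Végh [8] have since disproved this. Theorem 1 covers the larger class.

**Corollary 4.** *Take any GS valuations and any $\delta>0$. Let*

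$$\tilde v_q(S)=v_q(S)+\sum_{g\in S}\varepsilon_{q,g},$$

*where the $\varepsilon_{q,g}$ are independent and uniform on $[0,\delta]$. The perturbed market is GS and almost surely generic. So almost surely its minimal Walrasian prices give over-demand at most one.*

**Proof.** Demand for $\tilde v_q$ at $p$ is demand for $v_q$ at $p-\varepsilon_q$. For a monotone valuation, GS extends to prices of either sign: replace negative prices by zero, apply GS, and add the negatively priced goods to the resulting bundle. So $\tilde v_q$ is GS.

Fix $q$ and $g$. Let $W$ be the $\mathbb Q$-span of all unperturbed values and all perturbations other than $\varepsilon_{q,g}$. This set is countable and independent of $\varepsilon_{q,g}$, so almost surely $\varepsilon_{q,g}\notin W$. Then $W$ contains the space $V_{q,g}$ of the perturbed market, but contains no $\tilde v_q(S)$ with $g\in S$. ∎

### Unit demand

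For unit-demand valuations $v_q(S)=\max_{g\in S}v_q(g)$, the results of [1] assume only independence over $\{-1,0,1\}$. The same count works, with a cycle supplying the linear relation.

**Proposition 5** ([1, Theorems 4.10 and 4.13]). *Suppose the values $v_q(g)$ satisfy no nontrivial linear relation with coefficients in $\{-1,0,1\}$. At the minimal Walrasian prices, each singleton $\{g\}$ is demanded by at most $s_g+1$ buyers, and the conclusion of Corollary 3 holds.*

**Proof.** We may assume $|\mu_q|\le1$, since all goods in $\mu_q$ other than a best one are free and can be dropped. Step 1 did not use genericity, so it applies. Since $g$ is essential in $B_g$, buyer $r_g$ demands $\{g\}$.

Call $(q,S)$ an *alternative* if $q$ demands $S$, $|S|\le1$ and $S\ne\mu_q$. Both conclusions follow once we show that the $|P|$ alternatives $(r_g,\{g\})$ are the only ones.

Take the vertex set $P\cup\{0\}$, where $0$ represents the empty bundle and all free goods. For each alternative $(q,S)$, draw an edge from the vertex of $\mu_q$ to the vertex of $S$. If there are more than $|P|$ edges, there is an undirected simple cycle, possibly a loop or two parallel edges. Add the equations

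$$v_q(S)-v_q(\mu_q)=p(S)-p(\mu_q)$$

around this cycle, with signs given by the direction of traversal. The prices cancel.

Each term $v_q(S)$ occurs once. Each $v_q(\mu_q)$ occurs at most once, or twice with opposite signs, because all of $q$'s edges leave the same vertex. So all coefficients lie in $\{-1,0,1\}$.

If some $S$ on the cycle is nonempty, its term survives. Otherwise the edges belong to distinct buyers with $\mu_q\neq\emptyset$, and their terms $v_q(\mu_q)$ survive. Either way the relation is nontrivial, a contradiction. ∎

## 4. The learning bounds

The second part of [1] asks how prices perform on fresh buyers with arbitrary monotone valuations. Let $B_v(p)$ be the bundle chosen by valuation $v$ at prices $p$. Ties are broken by a ranking of bundles that may depend on $v$ but not on $p$. This includes the "encodable" rules of [1]. The relevant function classes are

$$\mathcal H_g=\{v\mapsto \mathbf 1[g\in B_v(p)]\}_p,\qquad \mathcal H_V=\{v\mapsto v(B_v(p))\}_p.$$

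Recall that $n$ valuations are *shattered* if, for some fixed thresholds, the functions in the class realize all $2^n$ above-or-below patterns on them. The largest such $n$ is the pseudo-dimension, or the VC dimension for a binary class.

Using multiclass compression schemes, [1, Theorems 6.11 and 6.14] state the bounds $O(m)$ for $\mathcal H_g$ and $O(m^2\log m)$ for $\mathcal H_V$. A direct count improves the second bound. The first is false by a logarithmic factor. Its proof applies a sample lower bound for learners that see one bit per buyer to a learner that sees the whole bundle.

**Theorem 6.** *For arbitrary monotone valuations, both dimensions are $\Theta(m\log m)$.*

**Proof of the upper bound.** We use the argument of the first welfare theorem. Fix $v_1,\dots,v_n$. Let $(B_q)$ and $(B'_q)$ be their choices at $p$ and $p'$, and suppose each good is chosen equally often in both.

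Sum the inequalities $v_q(B_q)-p(B_q)\ge v_q(B'_q)-p(B'_q)$ over $q$. The prices cancel, giving $\sum_q v_q(B_q)\ge\sum_q v_q(B'_q)$. The same argument at $p'$ gives the reverse inequality.

So every one of these inequalities is tight, and $B_q$ and $B'_q$ are both demanded at both price vectors. The fixed ranking forces $B_q=B'_q$.

Thus total demand, a vector in $\{0,\dots,n\}^m$, determines every buyer's bundle. Shattering by either class requires $2^n\le(n+1)^m$, so $n=O(m\log m)$. ∎

**Proof of the lower bound.** We borrow the Möbius inversion idea of Lindström's coin-weighing construction [9]. It suffices to treat $m=2^k+1$, since extra goods can be made worthless and priced at $1$. The goods are $g$ and the subsets $X\subseteq[k]$.

For each nonempty $A\subseteq[k]$, choose an integer $0\le z_A<2^{k-|A|}$. Together these integers hold $k2^{k-1}-k$ arbitrary bits. Put $\varepsilon=4^{-k-1}$ and set

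$$p_g=1,\qquad p_X=1+\sum_{\emptyset\ne C\subseteq X}\varepsilon^{|C|}z_C .$$

For each bit we construct a valuation, not depending on $z$, that reads that bit from the prices.

Fix $A$, and put $K=2^{k-|A|}$ and $\delta=\varepsilon^{|A|}$. Split the goods $X$ into $K$ blocks according to $Z=X\setminus A$. Call $X$ even or odd according to the parity of $|A\setminus X|$. Each block has equally many even and odd goods. By inclusion–exclusion, within block $Z$,

$$p(\text{even goods})-p(\text{odd goods})=\sum_{A\subseteq C\subseteq A\cup Z}\varepsilon^{|C|}z_C\ \in\ \delta\,[z_A,\ z_A+\tfrac14]. \tag{2}$$

The last step holds because there are at most $2^k$ terms with $C\ne A$, each at most $\delta\varepsilon2^k$.

Order the blocks. For $0\le t<K$, let $S_t$ consist of the odd goods of the first $t$ blocks and the even goods of the others. These sets are distinct, nonempty and of equal size.

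Now fix a bit position $i$ of $z_A$. Let $T_t=S_t\cup\{g\}$ if bit $i$ of $t$ is $1$, and let $T_t=S_t$ otherwise. No $T_t$ contains another. Set

$$v(T_t)=M-\delta t^2/2+\mathbf 1[g\in T_t].$$

Give every other bundle the largest value of a $T_t$ that it contains, or $0$ if there is none. Take $M$ large enough that every $T_t$ has positive utility for every $z$.

The utility of $T_t$ is $u_t=M-\delta t^2/2-p(S_t)$. By (2), for $1\le t<K$,

$$u_t-u_{t-1}\in\delta\,[z_A-t+\tfrac12,\ z_A-t+\tfrac34].$$

This is positive for $t\le z_A$ and negative for $t>z_A$. Since all prices are positive, $T_{z_A}$ is the unique demanded bundle.

This bundle contains $g$ exactly when bit $i$ of $z_A$ is $1$. Because $\delta t^2/2\le\frac18$, that is also exactly when its value exceeds $M+\frac12$. So both classes shatter $k2^{k-1}-k=\Omega(m\log m)$ valuations. Rescaling values and prices together puts all values in $[0,H]$. ∎

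For a $[0,1]$-valued class of pseudo-dimension $d$, a sample of size $O\bigl((d\log(1/\alpha)+\log(1/\beta))/\alpha^2\bigr)$ estimates every mean within $\alpha$, with probability at least $1-\beta$ [10]. Hence $\tilde O(m/\alpha^2)$ sampled buyers suffice, simultaneously for all prices, to estimate average demand within $\alpha$ and the average value of the chosen bundle within $\alpha H$. The near-linear sample complexity for demand in [1] therefore stands, and it now holds for value as well.
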